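\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Calculating the multicolour Ramsey numbers\\ of almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $k$-colour Ramsey number of almost every tree exactly, for every sufficiently large fixed $k$. If $T$ has $n$ vertices and its smaller colour class has order $t$, then the answer is
$$R_k(T)=\max\{f_k(n),\ 2(k-1)(t-1)+1\},$$
where $f_k(n)$ is the least order of a $k$-coloured complete graph which must have a monochromatic component with at least $n$ vertices. In particular $R_k(T)=(k-1+o(1))n$.

When there is an affine plane of order $k-1$, the formula holds for every large tree of small maximum degree with $t\geq\eps n$ and no matching of more than $(1/2-\eps)n$ edges, provided that $k\geq k_0(\eps)$. We deduce these results from a theorem about partitioning the colour classes of a coloured graph, which is proved by counting positive eigenvalues.
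\end{abstract}

\section{Introduction}
Ramsey's Theorem says that if the edges of a large enough complete graph are coloured with $k$ colours, then one of the colours contains a copy of any prescribed graph $G$. The \emph{Ramsey number} $R_k(G)$ is the least order for which this happens. Few Ramsey numbers are known exactly, and nearly all of these involve just two colours. The classical example is the path.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as, \cite{GG}]
For $n\geq 2$ we have $R_2(P_n)=n+\lfloor n/2\rfloor-1$.
\end{theorem}

Pokrovskiy \cite{Po} showed that further exact values can be read off from suitable partitions of a $2$-coloured complete graph. In this way he found the Ramsey number of a path versus a power of a path, and he asked which other Ramsey numbers can be calculated. For two colours much more is now known. Paths \cite{PS} and cycles \cite{KW} attain Burr's lower bound against every graph which is smaller by a constant factor. For a tree $T$ on $n$ vertices whose smaller colour class has order $t$, Burr \cite{Bu} proposed the formula
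$$R_2(T)=\max\{n+t-1,\ 2(n-t)-1\}.$$
For trees of small maximum degree this was proved asymptotically by Haxell, \L uczak and Tingley \cite{HLT}, and exactly by Montgomery, Pavez-Sign\'e and Yan \cite{MPY}.

With more colours there has been no comparable result. The study of $R_k(T)$ goes back to Erd\H{o}s and Graham \cite{EG}. Exact values are known for stars \cite{BR}, for some star-like trees \cite{Ni,ZMZ}, for some very small trees, and for long paths when $k=3$ \cite{GRSS}. Passing to the densest colour cannot give an upper bound better than about $kn$. For paths, the best published bound is $(k-1/2+o(1))n$, due to Knierim and Su \cite{KS} following Davies, Jenssen and Roberts \cite{DJR}. Partitions into monochromatic paths do not help, since Li and Wang \cite{LW} showed that a superlinear number of paths may be needed.

There are two standard lower bounds on $R_k(T)$. For the first, let $f_k(n)$ be the least $N$ such that every $k$-coloured $K_N$ has a monochromatic component with at least $n$ vertices. Clearly $R_k(T)\geq f_k(n)$.

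\begin{theorem}[Gy\'arf\'as, \cite{Gy}]\label{Gyarfas}
For $k\geq 3$ we have $f_k(n)\leq (k-1)(n-1)+1$.
\end{theorem}

Suppose that there is an affine plane of order $k-1$, as there is when $k-1$ is a prime power. Replace each point by $\lfloor (n-1)/(k-1)\rfloor$ vertices and use one colour for each parallel class. This shows that $f_k(n)=(k-1)n-O_k(1)$, and that Theorem~\ref{Gyarfas} is sharp when $k-1$ divides $n-1$.

The second bound comes from a colouring of Yongqi, Yuansheng, Feng and Bingxi \cite{YYFB}. Take blocks of order $t-1$ indexed by $\mathbb Z_{2k-2}$. Join block $i$ to blocks $i+1,\dots,i+k-2$ in the colour $c\in\{1,\dots,k-1\}$ with $c\equiv i \pmod{k-1}$. Give all the remaining edges colour $k$. The components of colour $k$ have fewer than $n$ vertices, and all the others are bipartite with a side of order $t-1$. Therefore
\begin{equation}\label{lower}
R_k(T)\geq\max\{f_k(n),\ 2(k-1)(t-1)+1\}.
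\end{equation}

Our main theorem says that for most trees these two colourings give the whole answer. We write $\Delta$ for the maximum degree of $T$ and $\nu$ for the number of edges in its largest matching.

\begin{theorem}\label{Main}
For every $\eps>0$ there is $k_0$ such that for every $k\geq k_0$ there are $c>0$ and $n_0$ with the following property. Let $T$ be a tree on $n\geq n_0$ vertices with $\Delta\leq n^c$, $t\geq\eps n$ and $\nu\leq(1/2-\eps)n$.
\begin{enumerate}[\normalfont(i)]
\item If there is an affine plane of order $k-1$, then
$$R_k(T)=\max\{f_k(n),\ 2(k-1)(t-1)+1\}.$$
\item If there is no such plane, then $R_k(T)\leq\max\{2(k-1)(t-1)+1,\ (k-1-c)n\}$. Consequently $R_k(T)=2(k-1)(t-1)+1$ whenever this is the larger term.
\end{enumerate}
\end{theorem}

Thus all these trees satisfy $R_k(T)\leq(k-1)(n-1)+1$, which strengthens Theorem~\ref{Gyarfas} from an arbitrary tree to a prescribed one. Equality holds when $k-1$ is a prime power dividing $n-1$. For a typical tree we obtain an exact formula with no arithmetic condition on $k$.

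\begin{corollary}\label{Random}
There is $k_0$ such that for every fixed $k\geq k_0$, a uniformly random labelled tree on $n$ vertices satisfies \eqref{lower} with equality, with probability tending to $1$. In particular, $R_k(T)=(k-1+o(1))n$ for almost all trees.
\end{corollary}

\begin{proof}
With probability tending to $1$ we have $\Delta\leq\log n$ \cite{Mo}, and the independence number is $(0.567\ldots+o(1))n$ \cite{MM,Pi}. By K\H{o}nig's Theorem this gives $\nu\leq 0.44n$. The graph $K_{a,n-a}$ has $a^{n-a-1}(n-a)^{a-1}\leq(n/2)^n$ spanning trees \cite{Mo}. So the probability that $t=a$ is at most $n^2\binom na2^{-n}$, and hence $t=(1/2-o(1))n$ with probability tending to $1$. Now apply Theorem~\ref{Main} with $\eps=0.06$.
\end{proof}

As far as we know, $R_k(T)$ had not been determined, even asymptotically, for any family of large bounded degree trees and any $k\geq4$. Theorem~\ref{Main} has two limitations: it needs $k$ to be large, and it does not apply to trees with an almost perfect matching, such as paths.

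The proof uses the connected matching method of \L uczak \cite{Lu}, in the form developed for trees in \cite{HLT}. Our division of a component into three sets, and the practice of measuring how many edges it loses, follow Knierim and Su \cite{KS}. The further ingredient is an eigenvalue count which measures how much components of different colours must overlap. It belongs to the same family of arguments as Fisher's inequality, the Graham--Pollak Theorem \cite{GP} and F\"uredi's proof of the fractional version of Theorem~\ref{Gyarfas} \cite{Fu}.

The paper is organised as follows. Section~\ref{Prelim} contains the eigenvalue lemma, an illustration of it, and a description of the components which avoid $T$. In Section~\ref{Cells} we prove the partitioning theorem. In Section~\ref{Numbers} we use it to prove Theorem~\ref{Main}, and Section~\ref{Remarks} lists some questions.

\section{Preliminaries}\label{Prelim}
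Throughout, $0<\eps<1/2$ and $k$ are fixed. The colour classes of $T$ are $A$ and $B$, where $|A|=t$. We work with a \emph{critical sequence}: a sequence of trees $T$ with
$$n\to\infty,\qquad \Delta=n^{o(1)},\qquad t\geq\eps n,\qquad \nu\leq(1/2-\eps)n,$$
together with $k$-colourings of $K_N$, where $N=(k-1+o(1))n$, which contain no monochromatic $T$. Asymptotic notation refers to this sequence, and $n$ is always assumed to be large. We shall need the following theorem.

\begin{theorem}[Koml\'os, S\'ark\"ozy and Szemer\'edi, \cite{KSS}]\label{KSS}
For every $\gamma>0$ there is $c>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(1/2+\gamma)n$ contains every $n$-vertex tree with maximum degree at most $cn/\log n$.
\end{theorem}

A \emph{weighted set} is a finite set $V$ whose elements all have the same weight $\omega>0$. We write $w(U)=\omega|U|$ and $\int_Uf=\omega\sum_{v\in U}f(v)$, omitting $U$ when $U=V$. An ordered pair has weight $\omega^2$. For a symmetric matrix $H$ indexed by $V$, let $H[f]=\omega^2\sum_{u,v}H(u,v)f(u)f(v)$. Row sums are also weighted by $\omega$, and $J$ is the all-ones matrix. If $H$ has nonnegative entries and row sums $d(v)$, then $|H[f]|\leq\int df^2$, because $2|f(u)f(v)|\leq f(u)^2+f(v)^2$.

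\begin{lemma}\label{Inertia}
Let $H$ be symmetric and let $D$ be a positive function. Suppose that $H[f]\leq\int Df^2$ for all $f$, and that $H[f]\leq0$ on a subspace of codimension at most $p$. Then
$$\int\frac{H(v,v)}{D(v)}\leq p.$$
\end{lemma}
\begin{proof}
The matrix with entries $\omega H(u,v)/\sqrt{D(u)D(v)}$ has no eigenvalue above $1$, and has at most $p$ positive eigenvalues. The integral is its trace.
\end{proof}

To illustrate the lemma, take a $k$-coloured complete graph of total weight $\tau$ in which every monochromatic component has weight exactly $2$. Let $H(u,v)+1$ be the number of components containing both $u$ and $v$. Then $H$ is nonnegative, its row sums are $2k-\tau$, and its diagonal entries are $k-1$. Also $H[f]=0$ if $f$ sums to zero on every component. The components of each colour partition the same set, so these conditions have rank at most $k\tau/2-k+1$. Lemma~\ref{Inertia} gives
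$$\frac{\tau(k-1)}{2k-\tau}\leq\frac{k\tau}2-k+1,$$
which rearranges to $(\tau-2)(\tau-2k+2)\leq0$. This is the bound in Theorem~\ref{Gyarfas}. In Section~\ref{Cells} we carry out the same argument with components of all shapes.

We now pass to a reduced graph. Fix $0<\eta<1/k$ and let $\rho=\eta^2/30$. By the multicolour Regularity Lemma (see \cite{KoSi}), all but $\rho N$ vertices of $K_N$ can be divided into $M$ clusters of equal order $h$, so that all but $\rho M^2$ pairs of clusters are $\rho$-regular in every colour. Here $M\geq1/\rho$, and $M$ is bounded in terms of $\rho$ and $k$. Let $V$ be the set of clusters, with weight $\omega=2(1-\eta)h/n$. Let $G_c$ be the graph of regular pairs which have density at least $\eta$ in colour $c$.

By K\H{o}nig's Theorem we can fix an independent set $A^*$ of $T$ with $|A^*|\geq(1/2+\eps)n$. Let $F$ be a component of $G_c$. A \emph{pattern} is a homomorphism $T\to F$ of one of the following kinds.
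\begin{itemize}
\item For an edge $xy$, send $A$ to $x$ and $B$ to $y$.
\item For a triangle $xyz$, send $A^*$ to $z$, $A\setminus A^*$ to $x$, and $B\setminus A^*$ to $y$.
\end{itemize}
The \emph{load} of a pattern $\phi$ on $v$ is $2|\phi^{-1}(v)|/n$.

\begin{lemma}\label{Embed}
There is no probability distribution on patterns such that the expected load on every vertex of $F$ is at most $\omega$ and, if $F$ is bipartite, all the patterns send $A$ to the same side.
\end{lemma}
\begin{proof}
We use such a distribution to embed $T$ in colour $c$. Let $\xi>0$ be small in terms of $\eta$ and $M$, and root $T$. Repeatedly choose a lowest vertex whose current subtree has more than $\xi n$ vertices, call it a \emph{cut vertex}, and delete the edges to its children. There are at most $1/\xi$ cut vertices. So $T$ falls into $n^{o(1)}$ rooted \emph{pieces}, each with at most $\xi n$ vertices.

Give each piece an independent random pattern. The number of vertices sent to a given cluster has mean at most $(1-\eta)h$ and variance at most $\xi n^2$. By Chebyshev's inequality we can fix a choice for which all these numbers are at most $(1-3\eta/4)h$.

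We turn this into a homomorphism $\psi:T\to F$, working downwards. Send the root of $T$ to any vertex of $F$, on the correct side if $F$ is bipartite. Send all the children of a cut vertex $u$ to one neighbour of $\psi(u)$. Consider a piece whose pattern uses $x$ and $y$ as above. There is a walk of length exactly $2M$ from the image of its root to $x$ if the root is in $A$, and to $y$ if the root is in $B$. Send the vertices of the piece at depths $0,\dots,2M$ along this walk, and use the pattern on all deeper vertices. Only $n^{o(1)}$ vertices have changed their image, so each cluster receives at most $(1-\eta/2)h$ vertices. The children of any vertex go to at most two clusters.

Set aside a reservoir of $\eta h/4$ vertices in each cluster. We embed the pieces in order, following $\psi$, and use the reservoirs only for roots of pieces. At the start of each piece, the \emph{free set} of a cluster consists of its unused vertices outside the reservoir. It has order at least $\eta h/4$. We require the image of each vertex to have at least $\eta^2h/8$ neighbours in the free set of every cluster which receives one of its children. For a cut vertex we require this of the reservoir instead. By regularity, this excludes at most $2\rho h$ vertices. The image of the parent offers at least $\eta^2h/8$ choices, and at most $\xi n\leq\rho h$ of them have been used. So the embedding can be completed.
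\end{proof}

Let $F$ be a connected graph on a weighted set. A partition $V(F)=S\cup Q\cup I$, with weights $s$, $q$ and $i$, is an \emph{$\eps$-partition} if the following hold.
\begin{enumerate}[(P1)]
\item Every edge meets $S$ or lies inside $Q$.
\item If $F$ is not bipartite, then $s+q/2\leq1$. If $F$ is bipartite, then $s+q/(4-4\eps)\leq1$.
\item Suppose that $w(F)>40$. Let $S^\circ$ be the set of vertices of $S$ whose non-neighbours in $F$ have weight at most $w(F)/4$, and let $d^\circ(v)$ be the weight of the neighbours of $v$ in $S^\circ$. Then $w(S^\circ)+2\eps\int_{S^\circ}d^\circ\leq1$.
\end{enumerate}
In both cases of (P2) we have $q\leq4(1-s)$.

\begin{lemma}\label{Partition}
Every component $F$ of every $G_c$ has an $\eps$-partition.
\end{lemma}
\begin{proof}
Suppose that $F$ is not bipartite. The two patterns on an edge have average load $1$ on each end. So Lemma~\ref{Embed} shows that every fractional matching with vertex capacities $\omega$ has size less than $1$. By duality there is a fractional vertex cover of weight less than $1$, which may be taken to have values $1$, $1/2$ and $0$. Let $S$, $Q$ and $I$ be the corresponding sets.

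Suppose that $F$ is bipartite with sides $X$ and $Y$. Put $\alpha=2t/n$ and $\beta=2-\alpha\leq2-2\eps$. By Lemma~\ref{Embed} and the Max-Flow Min-Cut Theorem, there are vertex covers $C_1$ and $C_2$ with
$$\frac{w(C_1\cap X)}\alpha+\frac{w(C_1\cap Y)}\beta<1\quad\text{and}\quad\frac{w(C_2\cap X)}\beta+\frac{w(C_2\cap Y)}\alpha<1.$$
Let $S=C_1\cap C_2$, let $Q=C_1\triangle C_2$, and let $I$ be the rest. Then (P1) holds. Adding the two inequalities and using $1/\alpha+1/\beta\geq2$ gives (P2).

It remains to check (P3), which is trivial if $S^\circ$ spans no edges. Otherwise, note that any two vertices of $S^\circ$ have common neighbours of weight at least $19$ outside $S$. In particular $F$ is not bipartite. Give each edge $xy$ inside $S^\circ$ the mass $\omega^2/(1/2-\eps)$. Spread it evenly over the patterns on the triangles $xyz$ and $yxz$ with $z\notin S$. This puts load at most $\omega d^\circ(x)$ on each $x\in S^\circ$. Next give each $x\in S^\circ$ the mass $\omega(1-d^\circ(x))$, and spread it evenly over both patterns on the edges $xz$ with $z\notin S$. The load on $x$ is now at most $\omega$, and the total mass is
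$$w(S^\circ)-\int_{S^\circ}d^\circ+\frac1{1-2\eps}\int_{S^\circ}d^\circ\ \geq\ w(S^\circ)+2\eps\int_{S^\circ}d^\circ.$$
If this exceeds $1$, scale it down to $1$. Each vertex outside $S$ then has load at most $2\omega/19$, which contradicts Lemma~\ref{Embed}.
\end{proof}

These lemmas hold for each fixed $\eta$ and all large $n$. From now on we let $\eta$ tend to zero slowly enough that they remain true. Then $w(V)=2k-2+o(1)$, and the ordered pairs which are edges of no $G_c$ have weight $o(1)$. We include the pairs $(v,v)$ among these.

\section{Partitioning coloured graphs into cells}\label{Cells}
A \emph{round cell} is a set $C$ of vertices, and it \emph{joins} any two of its members. A \emph{star cell} is a set $C$ with a distinguished subset $S$, called its \emph{centre}. It joins each vertex of $S$ to each vertex of $C\setminus S$.

\begin{theorem}\label{CellTheorem}
Let $k\geq10^{11}\eps^{-4}$. Consider a sequence of weighted sets $V$ of weight $\tau=2k-2+o(1)$, with graphs $G_1,\dots,G_k$ on $V$ whose components all have $\eps$-partitions. Suppose that the ordered pairs which are edges of no $G_c$ have weight $\delta=o(1)$. Then each colour has a bounded family of disjoint round and star cells such that the following hold.
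\begin{enumerate}[\normalfont(i)]
\item The cells of each colour cover all but weight $o(1)$ of $V$. Every round cell has weight $2-o(1)$, and every centre has weight $1-o(1)$.
\item All but weight $o(1)$ of the edges of $G_c$ are joined by a cell of colour $c$.
\item Apart from a set of weight $o(1)$, every vertex lies either in $k$ round cells, or in exactly one round cell and exactly one centre.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K=40/\eps$, $\gamma=\eps/(400K)$ and $\pi=2/(k-1)$. The bound on $k$ gives $\pi\leq\gamma^2/100$.

Each component $F$ of $G_c$ gives at most one cell $C$ of colour $c$, according to the first of the following rules which applies. For the moment we allow a third kind of cell. Each cell comes with a symmetric $0/1$ matrix $M_C$, supported on $C\times C$.
\begin{enumerate}[(a)]
\item If $w(F)>K$, then $C=V(F)$ is a star cell with centre $S$. The matrix $M_C$ is $1$ on all the pairs in $C\times C$ which meet $S$, including those inside $S$.
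\item If $s+q<1/20$, then $F$ gives no cell.
\item If $F$ is not bipartite and $s\leq1/20$, then $C=S\cup Q$ is a round cell, and $M_C$ is $1$ on $C\times C$.
\item Otherwise $C=V(F)$ is a \emph{mixed} cell. The matrix $M_C$ is $1$ on the pairs which meet $S$. It is also $1$ on $Q\times Q$ if $F$ is not bipartite, and on the pairs in $Q\times Q$ which cross the bipartition if it is.
\end{enumerate}
A vertex is \emph{idle} in colour $c$ if it lies in no cell of that colour. Let $R_c$ be the set of such vertices. Write $n_r$, $n_s$ and $n_m$ for the numbers of round, star and mixed cells, and $n_e$ for the number of colours with no cell. For a vertex $v$, define the following numbers.
\begin{itemize}
\item $m(v)$ counts the round cells containing $v$, and $a(v)$ counts the centres of star cells containing $v$.
\item $z(v)$ counts the colours in which $v$ is idle.
\item $j(v)$ counts the colours in which $v$ is idle or lies in a mixed cell.
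\end{itemize}

Define the \emph{loss} of a cell to be $\ell(C)=w(C)-\frac12M_C[1]$. For round and star cells respectively,
\begin{equation}\label{losses}
\ell(C)=w(C)\Big(1-\frac{w(C)}2\Big)\geq0\quad\text{and}\quad\ell(C)\geq\frac s2+(K-1)(1-s).
\end{equation}
For a mixed cell we have $\ell(C)\geq i(1-s)+s(1-s/2)+q(1-s-\theta q)$, where $\theta=1/4$ if $F$ is bipartite and $\theta=1/2$ otherwise. All three terms are nonnegative by (P2). If $s>1/20$, then the second is at least $1/40$. If $s\leq 1/20$, then $F$ is bipartite and the last two add up to at least $\eps(s+q)/2$. So every mixed cell has $\ell(C)\geq\eps/40$.

Call an ordered pair $(u,v)$ \emph{covered} if, for some $c$, it is an edge of $G_c$ and $M_C(u,v)=1$ for a cell $C$ of colour $c$. Let $Y$ be the indicator matrix of the uncovered pairs. Define $X$ by
$$\sum_CM_C-J=X-Y.$$
Then $X(u,v)$ is at least the number of cells $C$ such that $M_C(u,v)=1$ and $uv$ is not an edge in the colour of $C$. Let $x$ and $y$ be the row sums of $X$ and $Y$, and put
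$$b=j+y,\qquad D=x+y+\gamma b.$$
Since $(v,v)$ is uncovered, $D$ is positive. As $\sum_Cw(C)+\int z=k\tau$, we have
\begin{equation}\label{count}
k\tau-\frac{\tau^2}2=\sum_C\ell(C)+\int z+\frac12\int(x-y).
\end{equation}
An edge of $G_c$ which is missed by the matrices of colour $c$ either has an idle end, by rule (b) or (c), or lies in the set $Q$ of a star cell. Using (P1) and $q^2\leq16(1-s)$, we see that the ordered edges of this kind have weight at most $\frac1{10}\int z+16\sum_{\rm star}(1-s)$. Hence
\begin{equation}\label{uncovered}
\int y\leq\delta+\frac1{10}\int z+16\sum_{\rm star}(1-s).
\end{equation}

\begin{claim}\label{Eigen}
$\displaystyle\int\frac{a+m-1-z}D\leq1-k+n_r+n_s+2n_m+n_e.$
\end{claim}
\begin{proof}
Let $H=\sum_CM_C-J-\sum_c1_{R_c}1_{R_c}^{\mathsf T}$. Then $H(v,v)\geq a+m-1-z$, and $H[f]\leq(X-Y)[f]\leq\int Df^2$.

Impose the conditions $\int f=0$, $\int_Qf=0$ for every mixed cell, and $\int_Cf=0$ for all but one of the cells of each colour. The number of conditions is the right hand side of the claim. Under these conditions every cell satisfies $M_C[f]\leq(\int_Cf)^2$. Indeed, the pairs meeting $S$ contribute $(\int_Cf)^2-(\int_{C\setminus S}f)^2$, and the pairs inside the set $Q$ of a mixed cell contribute at most $0$. The exceptional cell of colour $c$ has $\int_Cf=-\int_{R_c}f$. Therefore $H[f]\leq0$, and Lemma~\ref{Inertia} applies.
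\end{proof}

Next we use (P3) to share out the loss of a star cell $C$. For $v\in S$, let $x_C(v)$ be the weight of the non-neighbours of $v$ in $C$, and let $e_C(v)$ be the weight of its neighbours in $S$. Both are taken in the colour of $C$. We have
\begin{equation}\label{nondegree}
x(v)\geq\sum_Cx_C(v)\quad\text{and}\quad1-s+e_C(v)\geq\max\{0,\ 1-x_C(v)\},
\end{equation}
where the sum is over the star cells whose centre contains $v$. Let $S^*=\{v\in S:a(v)\geq2\}$ and $u_C=1-w(S^\circ)$. For $v\in S$ define
$$r_C(v)=\frac{w(S^*)-1_{S^*}(v)}{10}+\begin{cases}1-s+e_C(v)&\text{if }v\in S^\circ,\\-2/\eps&\text{if }v\notin S^\circ.\end{cases}$$
By (P3) we have $\int_{S^\circ}e_C\leq u_C/(2\eps)+u_C$, and so $u_C+\int_{S^\circ}(1-s+e_C)\leq2u_C/\eps$. Since $u_C=1-s+w(S\setminus S^\circ)$, it follows that
\begin{equation}\label{share}
u_C+\int_Sr_C\leq\frac2\eps(1-s).
\end{equation}
Let $r(v)$ be the sum of $r_C(v)$ over the star cells whose centre contains $v$. Define
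\begin{align*}
\Gamma&=\frac D2+\pi(a+m-1)\Big(\frac1D-\frac12\Big),\qquad\qquad
\Phi=\frac{(1-\pi)a}2+r+\frac{\gamma b}2+\Gamma,\\
\Psi&=\frac12\int z+\frac12\sum_{\rm round}\ell(C)+\frac\eps{100}n_m+\sum_{\rm star}u_C.
\end{align*}

\begin{claim}\label{Total}
$\Psi+\int\Phi\leq\tau+o(1)$.
\end{claim}
\begin{proof}
We have $\frac12(x-y)\geq D/2+\gamma b-2y-2\gamma j$ and $\int j\leq\int z+Kn_m$. Substituting these, \eqref{losses} and \eqref{uncovered} into \eqref{count} gives
$$k\tau-\frac{\tau^2}2+2\delta\geq\int\Big(\frac D2+\gamma b+\frac a2\Big)+\frac34\int z+\sum_{\rm round}\ell(C)+\frac\eps{50}n_m+(K-33)\sum_{\rm star}(1-s).$$
The left hand side is $\tau+o(1)$. Now $n_r=\frac12\int m+\sum_{\rm round}(1-w(C)/2)$ and $n_s=\int a+\sum_{\rm star}(1-s)$. Also round cells have weight at least $1/20$, and $n_e\leq\int z$. So multiplying Claim~\ref{Eigen} by $\pi$ gives
$$0\geq\pi(k-1)+\pi\int\Big(\frac{a+m-1-z}D-a-\frac m2\Big)-\frac14\int z-\frac12\sum_{\rm round}\ell(C)-\frac\eps{100}n_m-\sum_{\rm star}(1-s).$$
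Add the two inequalities. Since $K-34\geq2/\eps$, we can apply \eqref{share} to each star cell. We also have $\pi(k-1)=\int\pi/2+o(1)$. Finally $\pi z/D\leq\gamma b/2$, because if $z\geq1$ then $b\geq 1$ and $z/D\leq1/\gamma$. The claim follows.
\end{proof}

\begin{claim}\label{Pointwise}
Every vertex has $\Phi\geq1$. Moreover $\Phi\geq1+\pi/2$ unless $(a,m)$ is $(0,k)$ or $(1,1)$.
\end{claim}
\begin{proof}
If $a+m\geq1$, then $0\leq\pi(a+m-1)\leq2$, and so
\begin{equation}\label{Gamma}
\Gamma\geq\frac D2\ \text{ when }D\leq2,\qquad\Gamma\geq\frac D2+\frac2D-1\geq1\ \text{ when }D\geq2.
\end{equation}

\textbf{Case 1:} Suppose that $a=0$. The row of $M_C$ at $v$ has sum at most $2$ for a round cell, at most $1$ for a star cell, and at most $K$ for a mixed cell. Therefore
\begin{equation}\label{degree}
0\leq x\leq k+m+Kj+y-\tau.
\end{equation}
In particular $k-m\leq3+Kb$. If $m=0$, this gives $D\geq\gamma b\geq4$, and so $\Phi\geq2$. Otherwise put $\mu=(m-1)/(k-1)$, so that $\Gamma=D/2+2\mu/D-\mu\geq2\sqrt\mu-\mu\geq\mu$. This settles the case $m=k$. If $b\geq1/8$, then $1-\mu\leq(24+K)b/(k-1)\leq\gamma b/4$, and so $\Phi\geq1+\gamma/32$.

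Finally, suppose that $b<1/8$ and $m<k$. Then $j=0$. Since $\tau\geq2k-2-1/8$, inequality \eqref{degree} gives $m\geq k-2$ and $x\leq5/4$. Thus $\mu\geq0.9$ and $D\leq3/2$, which imply $\Gamma\geq D/2+1.8/D-0.9\geq1.05$.

\textbf{Case 2:} Suppose that $v\in S\setminus S^\circ$ for exactly $a'\geq1$ star cells. By \eqref{nondegree} we have $D\geq a'K/4=10a'/\eps$, so $\Gamma\geq5a'/\eps-1$. As $r\geq-a/10-2a'/\eps$, we obtain $\Phi\geq3/\eps-1\geq5$.

In the remaining cases $v$ lies in $S^\circ$ whenever it lies in a centre $S$. By \eqref{nondegree}, each of these cells then has $1-s+e_C(v)\geq\max\{0,1-D\}$.

\textbf{Case 3:} Suppose that $a\geq2$. By \eqref{Gamma},
$$\Phi\geq\frac{(1-\pi)a}2-\frac a{10}+\max\{0,1-D\}+\min\{D/2,1\}\geq0.7+0.5.$$

\textbf{Case 4:} Suppose that $a=1$, and let $C$ be the star cell whose centre contains $v$. Then $v\notin S^*$, so $r\geq\max\{0,1-D\}$. By \eqref{Gamma} we may assume that $D<2$. If $m\geq1$, put $m'=\min\{m,2\}$. Then
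$$\Phi\geq1+\frac{\pi(m'-1)}2+\Big[\max\{0,1-D\}+(D-1)\Big(\frac12-\frac{\pi m'}D\Big)\Big],$$
and the square bracket is nonnegative.

Now let $m=0$. We claim that $1-s+e_C(v)+w(S^*)+b\geq1$. This is clear if $j\geq1$. If $j=0$, then $v$ lies only in star cells. So for each $u\in S$, either $uv$ is an edge in the colour of $C$, or it is uncovered, or it is covered by another star cell whose centre contains $u$. This gives $e_C(v)+y+w(S^*)\geq s$, as required. Therefore
$$\Phi\geq\frac{1-\pi}2+\frac{1-s+e_C(v)+D}2+\Big(\frac{1-s+e_C(v)}2+\frac{w(S^*)}{10}+\frac{\gamma b}2\Big)\geq1+\frac{\gamma-\pi}2.\qedhere$$
\end{proof}

Claims~\ref{Total} and~\ref{Pointwise} give $\Psi=o(1)$ and $\int(\Phi-1)=o(1)$. The second of these proves (iii). The first shows that there are no mixed cells, that $\int z=o(1)$, that every round cell has weight $2-o(1)$, and that every star cell has $u_C=o(1)$. This proves (i), and the number of cells is bounded because each has weight at least $1/20$. By (P3), the edges inside a centre in the colour of its cell have weight $o(1)$. Together with the estimate before \eqref{uncovered}, this proves (ii).
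\end{proof}

\section{Ramsey Numbers}\label{Numbers}
Theorem~\ref{CellTheorem} describes all but $o(n)$ vertices of our colouring. The next two lemmas deal with the others.

\begin{lemma}\label{TwoSets}
Suppose that a graph contains two disjoint sets, each inducing a subgraph with minimum degree at least $3n/4$, and a vertex $v$ with at least $\Delta$ neighbours in each set. Then the graph contains $T$.
\end{lemma}
\begin{proof}
Some vertex of $T$ has the property that deleting it leaves components of order at most $n/2$. These can be divided into two groups, each with at most $2n/3$ vertices. Embed this vertex at $v$. Embed one group greedily in each set, starting with the neighbours of that vertex.
\end{proof}

\begin{lemma}\label{Fill}
Let $\xi=1/100$, and let $W,L,W',L',X,Y$ be disjoint sets in a graph such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item $|W|,|W'|=(1/2+o(1))n$, $\ 3n\leq|L|,|L'|\leq kn$, and $|X|,|Y|=o(n)$.
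\item In each of the pairs $(W,L)$ and $(W',L')$, every vertex has $o(n)$ non-neighbours on the other side.
\item Every vertex of $X$ has at least $\xi n$ neighbours in $L$. Every vertex of $Y$ has at least $\xi n$ neighbours in each of $W$ and $W'$.
\item $|W|+|X|+|Y|\geq t$.
\end{enumerate}
Then the graph contains $T$.
\end{lemma}
\begin{proof}
We first prune the tree, so that the pruned part can be sent through $Y$ into $W'\cup L'$. Root $T$ in $A$. While fewer than $|Y|$ vertices of $A$ have been deleted, choose a lowest vertex of $B$ which still has at least $\sqrt n$ descendants in $A$, and delete its proper descendants. Such a vertex exists because $\Delta=n^{o(1)}$. Each round deletes between $\sqrt n$ and $\Delta+\Delta^2\sqrt n$ vertices of $A$.

Let $T'$ be the remaining tree and $A'=A\cap V(T')$. Then $t-o(n)\leq|A'|\leq|W|+|X|$. Let $Z$ be the set of chosen vertices which remain. They are leaves of $T'$, and $|Z|\leq\lceil|Y|/\sqrt n\rceil$. Let $P$ be the set of their parents.

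Put $\theta=\eps\xi/400$. By (iii), at least $\xi n/2$ vertices of $W$ have at least $\xi|Y|/2$ neighbours in $Y$, and hence at least $|Z|$. Let $W_0$ consist of $\lceil\theta n\rceil$ of them. Discard vertices of $(W\setminus W_0)\cup X$ until $|W|+|X|=|A'|$. At most $\eps n/4$ vertices of $T$ have degree above $8/\eps$. So we can choose a set $A_0\subseteq A'\setminus P$ of $\lfloor2\theta n\rfloor$ vertices of degree at most $8/\eps$. Its neighbourhood $B_0$ is disjoint from $Z$, and $|B_0|\leq\xi n/25$. By splitting $L$ at random, we obtain sets $L_0$ and $L_1$ of order at least $1.4n$ such that every vertex of $W\cup X$ has at least $\xi n/3$ neighbours in $L_0$.

Embed the forest $T'-A_0$ downwards. Each vertex goes to an unused vertex, which must be adjacent to the image of its parent if the parent is in the forest. We send $P$ to $W_0$, the rest of $A'\setminus A_0$ to $W\setminus W_0$, $Z$ to $Y$, $B_0$ to $L_0$, and everything else to $L_1$. Each of $W_0$, $W\setminus W_0$, $L_0$ and $L_1$ always has at least $\theta n-o(n)$ unused vertices. So this is possible by (ii) and the choice of $W_0$. The images of the vertices in $B_0$ are chosen uniformly at random from those available.

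Say that $u\in W\cup X$ \emph{suits} $v\in A_0$ if $u$ is adjacent to the images of all the neighbours of $v$. Fix $u$. Whatever has happened earlier, each vertex of $B_0$ goes to a neighbour of $u$ with probability at least $p=\xi/(4k)$. So these events dominate independent trials with success probability $p$. The number of $v\in A_0$ for which all the relevant trials succeed has mean at least $p^{8/\eps}|A_0|$. One trial changes it by at most $\Delta$. By the bounded differences inequality, it is at least half of its mean with probability $1-e^{-\Omega(n/\Delta^2)}$. We can therefore assume that every $u$ suits $\Omega(n)$ vertices.

Conversely, by (ii), each $v\in A_0$ is suited by all but $o(n)$ vertices of $W\cup X$. Exactly $|A_0|$ vertices of $W\cup X$ are unused, so Hall's Theorem completes the embedding of $T'$. Finally, embed the deleted vertices greedily in $W'\cup L'$, starting from the images of $Z$. This is possible because only $o(n)$ of them lie in $A$.
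\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $k\geq10^{11}\eps^{-4}$. The lower bounds are given by \eqref{lower}. Suppose that no $c$ and $n_0$ work for the upper bounds. Take counterexamples with $c\to0$ and $n\to\infty$, and let $N$ be the integer part of the claimed upper bound. We obtain a critical sequence in which $N\geq2(k-1)(t-1)+1$. If there is an affine plane of order $k-1$, then also $N\geq f_k(n)$.

Apply Lemma~\ref{Partition} and Theorem~\ref{CellTheorem}, and regard the cells as subsets of $V(K_N)$. Round cells have $(1+o(1))n$ vertices, and centres have $(1/2+o(1))n$ vertices. All but $o(n^2)$ edges of $K_N$ are joined by a cell of their own colour.

The \emph{type} of a vertex is the list of the cells and centres containing it. There are boundedly many types. After passing to a subsequence, we may assume that the cells are indexed in the same way throughout, and that the density of each type converges. Delete $o(n)$ vertices to leave a set $U$, to which we restrict all the cells, such that the following hold.
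\begin{itemize}
\item Every type which occurs in $U$ has $\Omega(n)$ vertices.
\item Every vertex of $U$ lies in a cell of each colour and satisfies Theorem~\ref{CellTheorem}(iii).
\item At every vertex of $U$, all but $o(n)$ edges are joined by a cell of their own colour.
\end{itemize}
Whether a cell joins two vertices depends only on their types. So every two vertices of $U$ are joined by some cell, and any set of $o(n^2)$ pairs in $U$ which is defined in terms of types is empty.

\textbf{Case 1:} Suppose that there are no star cells. Put $r=k-1$, so that each colour has exactly $r$ cells. We use the counting argument behind Theorem~\ref{Gyarfas}. Fix a cell $C$. The $(r-1+o(1))n^2$ pairs between $C$ and $U\setminus C$ are joined by cells of the other $r$ colours. Suppose that the cells of one such colour meet $C$ in $x_1n,\dots,x_rn$ vertices. Then they join
$$\Big(1-\sum x_i^2+o(1)\Big)n^2\leq\Big(1-\frac1r+o(1)\Big)n^2$$
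of these pairs. So equality holds up to $o(n^2)$ for each colour. Hence $x_i=1/r+o(1)$ for all $i$, and no pair between $C$ and $U\setminus C$ is joined twice.

It follows that two distinct types share exactly one cell, and that two cells of different colours share exactly one type. So the types and cells are the points and lines of an affine plane of order $r$, and the colours are its parallel classes. Each point has $(1/r+o(1))n$ vertices. Each line has minimum degree at least $(1-1/r-o(1))n$ in its own colour.

Let $v\notin U$. Say that $v$ \emph{sees} a line if it sends at least $\Delta$ edges of that line's colour into it. By Lemma~\ref{TwoSets}, $v$ sees at most one line of each colour. By the Pigeonhole Principle, it sees a line through every point. Choose one line of each colour, including all those seen by $v$, and let $d_p\geq1$ be the number of these lines through the point $p$. Then
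$$\sum_p(d_p-1)=r\quad\text{and}\quad\sum_pd_p(d_p-1)=(r+1)r.$$
As $d_p\leq r+1$, some point $p$ lies on all $r+1$ lines. Add $v$ to this point. For every other point $p'$, all but $o(n)$ of the edges from $v$ to $p'$ have the colour of the line $pp'$.

All $N$ vertices have now been placed at points. There is a plane, so $N\geq f_k(n)$. Applying the definition of $f_k(n)$ to the colouring given by the plane, we see that some line has at least $n$ vertices. Any $n$ of them span a graph with minimum degree at least $(1-1/r-o(1))n$ in the colour of that line. By Theorem~\ref{KSS} it contains $T$, a contradiction.

\textbf{Case 2:} Suppose that there is a star cell. A vertex in a centre lies in no other centre, and in exactly one round cell. Two vertices which lie in centres of the same colour are therefore not joined by a star cell. Hence all the centres of a given colour lie in a single round cell, and there are at most two of them.

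Suppose that some vertices of $U$ lie in $k$ round cells. They can only be joined to the centres by round cells, so they lie in every round cell which contains a centre. Each such cell then has room for only one centre. So there are at most $k$ centres, and at most $(1/2+o(1))n$ other vertices in $U$. This contradicts $N=(k-1+o(1))n$. Therefore $U$ is the union of $2k-2$ centres. Each round cell is the union of two centres, which we call \emph{partners}.

Let $W$ be a centre and let $L$ be the rest of its star cell. A vertex of $W$ is joined to $L$, to its round cell, and to one centre in each of the other $k-2$ colours. These sets cover $U$, so
\begin{equation}\label{leaves}
|L|\geq(k-2-o(1))n/2.
\end{equation}
Thus if a colour has two star cells, then they cover $U$ and their centres are partners. At least $k-2$ colours have two star cells. Fix $k-2$ of them. The two remaining centres are partners. Their round cell has one of the two remaining colours, so both of their star cells have the other one.

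After renaming the colours, each of $1,\dots,k-1$ has two star cells, and colour $k$ has all the round cells. Equality holds in \eqref{leaves}, so no pair is joined twice. Hence the two star cells of each colour $c<k$ satisfy Lemma~\ref{Fill}(ii) in colour $c$. The round cells have minimum degree $(1-o(1))n$ in colour $k$.

Let $v\notin U$, and put $\xi=1/100$. If there is a star cell $W\cup L$ such that $v$ sends at least $\xi n$ edges of its colour to $L$, then assign $v$ to $W$. Failing this, if $v$ sends at least $\xi n$ edges of some colour $c<k$ to each of the two centres of colour $c$, then assign $v$ to one of them. One of these rules applies. Otherwise $v$ has degree at most $(0.53+o(1))n$ in each colour $c<k$, and by Lemma~\ref{TwoSets} it has degree at most $(1+o(1))n$ in colour $k$. These degrees add up to less than $N-1$.

Since $N>(2k-2)(t-1)$, some centre $W$ has at least $t$ vertices when we include those assigned to it. Let $X$ and $Y$ be the sets assigned to $W$ by the first and second rules. Lemma~\ref{Fill} now gives a monochromatic copy of $T$, a contradiction.
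\end{proof}

\section{Remarks}\label{Remarks}
We finish with some comments on the hypotheses of Theorem~\ref{Main}.
\begin{itemize}
\item Some lower bound on $t$ is necessary. Take $k$ blocks of order $n-t-1$ indexed by $\mathbb Z_k$. Give colour $i+j$ to the edges between blocks $i$ and $j$, including when $i=j$. Every monochromatic component is either a block, or a bipartite graph with both sides smaller than $B$. So $R_k(T)>k(n-t-1)$, which exceeds $(k-1)n$ when $t<n/k-1$. It would be interesting to know how $R_k(T)$ behaves when $t$ is of order $n/k$.

\item The bound on $\nu$ was used only to prove (P3), which says that the centre of a very large component cannot be both full and dense. A path cannot make any use of the edges inside a centre, and Theorem~\ref{Main} makes no claim about paths.

\item Suppose that there is no affine plane of order $k-1$, and that $t$ is well below $n/2$. Then Theorem~\ref{Main} shows that $R_k(T)$ is below $(k-1)n$ by a linear amount, but it does not give the value. In particular, for unbalanced trees satisfying its hypotheses, $R_k(T)=(k-1+o(1))n$ if and only if such a plane exists.

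\item Our value of $k_0$ is very large, and we have not tried to reduce it. Does Corollary~\ref{Random} hold for every $k\geq3$?
\end{itemize}

\end{document}
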